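\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}

\title[Galois groups of Haagerup's graphs]
{On the Galois groups of Haagerup's potential principal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the squared norm of the $k$th graph in Haagerup's sequence has
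full symmetric Galois group for all but finitely many $k$. The proof uses the
recent Bombieri--Lang theorem of Alp\"oge et al. Without that theorem we show
that there are $O(X^{5/6+\eps})$ exceptions $k\le X$, that they are all odd,
and that the group is alternating for each of them.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the trees $\Gamma_k$, $k\ge0$, which have one trivalent
vertex and three legs of lengths $3$, $3$ and $4k+3$. They appear in
Haagerup's list \cite{H} of possible principal graphs of subfactors of small
index. Let $\lambda_k$ be the Perron--Frobenius eigenvalue of $\Gamma_k$, let
$n_k$ be the degree of $d_k:=\lambda_k^2$, and let $G_k\subset\Sym_{n_k}$ be
the Galois group of the minimal polynomial of $d_k$. Subfactors with principal
graphs $\Gamma_0$ and $\Gamma_1$ were constructed in \cite{AH} and
\cite{BMPS}. In these cases $G_0=\Sym_2$ and $G_1=\Alt_3$.

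By a theorem of Etingof, Nikshych and Ostrik \cite{ENO}, $\Gamma_k$ can be a
principal graph only if $G_k$ is abelian. Asaeda \cite{A} found by computer
that $G_k=\Sym_{n_k}$ for small $k\ge2$. Asaeda and Yasuda \cite{AY} then
proved that $n_k=2k+1$ if $k\equiv1\bmod 3$ and $n_k=2k+2$ otherwise, and that
$\Q(d_k)/\Q$ is not Galois for any $k\ge2$. Later work enlarged the class of
graphs. Calegari, Morrison and Snyder \cite{CMS} showed that, Dynkin diagrams
apart, the Galois group becomes non-abelian when a long enough tail is attached
to a fixed connected graph, and Calegari and Guo \cite{CG} allowed several
tails. These theorems do not identify the group.

In this paper we identify it for all large $k$. Write $\cB_n$ for the group of
signed permutations of $n$ letters, and $\cD_n$ for the subgroup of those with
an even number of minus signs.

\begin{theorem}\label{main}
\begin{itemize}
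\item[(1)] $G_k=\Sym_{n_k}$ for all but finitely many $k$. More generally,
over any fixed number field, the minimal polynomial of $d_k$ over $\Q$ has
Galois group $\Sym_{n_k}$ for all but finitely many $k$.
\item[(2)] For all but finitely many $k$, the Galois group of the minimal
polynomial of $\lambda_k$ is $\cD_{n_k}$ if $2k+3$ is a square, and
$\cB_{n_k}$ otherwise.
\end{itemize}
\end{theorem}

The proof uses the Bombieri--Lang theorem over $\Q$, obtained in December 2026
by Alp\"oge et al.\ \cite{Al}. That theorem has been released as a formal
proof in Lean, and we take it as a cited input (Theorem \ref{BL}). The next
result is independent of it.

\begin{theorem}\label{second}
\begin{itemize}
\item[(1)] $G_k\supset\Alt_{n_k}$ for every $k$, and $G_k=\Sym_{n_k}$ for
every even $k$.
\item[(2)] For each $\eps>0$, the number of $k\le X$ with $G_k\ne\Sym_{n_k}$
is $O_\eps(X^{5/6+\eps})$.
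\end{itemize}
\end{theorem}

In particular, for $k\ge2$ the field $\Q(d_k)$ is not Galois, has no proper
subfield but $\Q$, and contains no irrational number expressible by radicals.
One expects that $k=1$ is the only case with $G_k\neq\Sym_{n_k}$. We do not
prove this: Theorem \ref{main} gives no bound for the last exception.

The main difficulty is to exclude the alternating group, which does occur for
$k=1$. We write the discriminant as a product over the three roots of a cubic
that moves with $k$. A square discriminant then gives a rational point on one
of three fixed fourfolds. We prove that these fourfolds are of general type,
and that infinitely many such points on one of them would be Zariski dense.

Several of the techniques are borrowed. Generating a Galois group by small
inertia groups is the method of Osada \cite{Os} and Kondo \cite{Kon}, and
Garmi \cite{Ga} combines it with root discriminant bounds for trinomials.
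Theorem \ref{second}(2) uses the square sieve of Heath-Brown \cite{HB}, which
Shparlinski \cite{Sh} applied to discriminants of trinomials. Turning an
exponential equation into an algebraic one by reducing the exponent modulo a
fixed integer goes back to Siegel.

\section{Tools from number theory, group theory and geometry}

Here we state the results that we quote. We also use Minkowski's theorem, in
the form that the group of a finite Galois extension of $\Q$ is generated by
the inertia groups of the finite primes.

\begin{theorem}[Odlyzko, Serre, Poitou; see \cite{Po}]\label{poitou}
A totally real field $K$ of degree $n$ satisfies
$$|\disc K|^{1/n}\ge 60.8\exp(-8.6\,n^{-2/3}).$$
In particular $|\disc K|^{1/n}$ exceeds $13$ if $n\ge14$, and exceeds $29.8$
if $n\ge42$.
\end{theorem}

\begin{theorem}[Liebeck--Saxl \cite{LS}]\label{mindeg}
In a primitive permutation group of degree $n$ that does not contain
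$\Alt_n$, every nontrivial element moves at least $2(\sqrt n-1)$ points.
\end{theorem}

\begin{theorem}[Chebotarev, Weil; see {\cite[Ch.~6]{FJ}}]\label{cheb}
Let $U$ be a nonempty open subset of the affine line over $\Q$. Let
$\widetilde U\to U$ be a finite \'etale Galois cover with group $H$, where
$\widetilde U$ is geometrically irreducible, and let $C$ be a conjugacy class
of $H$. For large primes $\ell$, the number of $t\in U(\F_\ell)$ with
Frobenius class $C$ is $\ell|C|/|H|+O(\sqrt\ell)$.
\end{theorem}

In the next theorem $h$ is the logarithmic Weil height. On a curve it is taken
with respect to a fixed divisor of degree one.

\begin{theorem}[Amoroso--Masser--Zannier {\cite[Theorem 1.4]{AMZ}}]\label{amz}
Let $f_1,\dots,f_m$ be nonzero rational functions on a smooth projective curve
over $\overline\Q$, with some ratio $f_i/f_{i'}$ nonconstant. There is a
constant $C$ with the following property. Let
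$\mathbf c=(c_1:\dots:c_m)\in\mathbb P^{m-1}(\overline\Q)$, let $j\ge C$ be an
integer, and let $Y$ be an algebraic point of the curve such that
$$c_1f_1(Y)^j+\dots+c_mf_m(Y)^j=0,$$
with no vanishing proper subsum. Then $h(Y)\le m\,h(\mathbf c)/j+C$.
\end{theorem}

\begin{theorem}[Alp\"oge et al.\ \cite{Al}]\label{BL}
Let $V$ be a geometrically irreducible affine variety over $\Q$, of positive
dimension and of general type. Then $V(\Q)$ is not Zariski dense in $V$.
\end{theorem}

General type refers to a smooth projective model. The statement proved in
\cite{Al} is recorded in \cite[Theorem 2.16]{BP}. It covers $V(\Q)$ by
finitely many irreducible closed subsets of $V$, each of which is a point or
is not of general type, and so it contains Theorem \ref{BL}. We shall verify
the hypothesis by the following standard criterion.

\begin{proposition}\label{L2}
Let $V$ be a smooth irreducible affine complex variety of dimension $d$. Let
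$\omega\ne0$ be a regular $d$-form and $f_1,\dots,f_d$ algebraically
independent regular functions on $V$. If $\omega,f_1\omega,\dots,f_d\omega$
are square integrable, then $V$ is of general type.
\end{proposition}

\begin{proof}
Take a smooth projective compactification. A rational $d$-form with a pole
along a divisor is not square integrable near a general point of that divisor.
Hence our forms extend to sections of the canonical bundle, and the canonical
map has a $d$-dimensional image.
\end{proof}

\section{Minimal polynomials and their discriminants}

Throughout the paper we put
$$N:=4k+5,\qquad \nu:=2k+2,\qquad A(q):=q^3-q^2-q-1.$$
Let $m_k$ be the minimal polynomial of $e_k:=d_k-2$. As in \cite{AY}, which
follows \cite{BB}, we substitute $x=q+q^{-1}$. Define the monic polynomial
$p_k\in\Z[x]$ of degree $\nu$ by
\begin{equation}\label{Pk}
q^{\nu}p_k(x)=P_k(q):=1+A(q)\sum_{j=0}^kq^{4j+1}.
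\end{equation}
By \cite[Theorem 3.1 and Proposition 3.3]{AY}, we have $p_k=(x+1)m_k$ if
$k\equiv1\bmod3$ and $p_k=m_k$ otherwise. Moreover $e_k>2$, and the other
roots of $p_k$ lie in $(-2,2)$. Thus $D_k:=\disc p_k$ is a positive integer
which differs from $\disc m_k$ by a square factor, and
$$G_k\subset\Alt_{n_k}\iff D_k\text{ is a square}.$$

Summing the geometric series in \eqref{Pk} gives
\begin{equation}\label{closed}
(q^2-q^{-2})\,p_k(x)=q^{2k+1}A(q)-q^{-2k-1}A(q^{-1}).
\end{equation}
Write $T_j:=q^j+q^{-j}\in\Z[x]$, and set
\begin{align*}
E(x)&:=A(q)A(q^{-1})=4+T_1-T_3=4+4x-x^3,\\
B(x)&:=2T_1+T_2=x^2+2x-2,\\
W_t(x)&:=tE(x)-2B(x)=-tx^3-2x^2+4(t-1)x+4(t+1).
\end{align*}
The polynomials $E$ and $B$ are coprime. Note that
\begin{equation}\label{W3}
W_3(x)=(2-x)(3x^2+8x+8)
\end{equation}
has the sign of $2-x$ for real $x$.

\begin{proposition}\label{disc}
\begin{itemize}
\item[(1)] $2W_N$ belongs to the ideal $(p_k,p_k')$ of $\Z[x]$.
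\item[(2)] $E(\al)>0$ for every root $\al$ of $p_k$.
\item[(3)] If $x_1,x_2,x_3$ are the roots of $W_N$ in an algebraically closed
field in which $N\neq0$, then
$$(2k+1)(2k+3)^2D_k=-N^{\nu}\,p_k(x_1)p_k(x_2)p_k(x_3).$$
\end{itemize}
\end{proposition}

\begin{proof}
(1): Put $u=q^{2k+1}A(q)$ and $\bar u=q^{-2k-1}A(q^{-1})$. Then
$$u\bar u=E(x),\qquad u+\bar u=s(x),\qquad u-\bar u=(q-q^{-1})g(x),$$
where $s\in\Z[x]$ and $g=xp_k$. Let $\vartheta=q\,d/dq$ and write
$A=\sum A_iq^i$. We have
$$\bar u\,\vartheta u-u\,\vartheta\bar u
=NE+\sum_{i,j}(i+j-3)A_iA_jq^{i-j}=NE-2B=W_N.$$
Expressing the left side through $s$ and $g$, we obtain
$$2W_N=xsg+(x^2-4)(sg'-s'g),$$
which proves (1). At a root $\al$ of $p_k$ this reads
\begin{equation}\label{atroot}
2W_N(\al)=\al(\al^2-4)s(\al)p_k'(\al).
\end{equation}

(2): At such a root $u=\bar u$, so $4E(\al)=s(\al)^2\ge0$. The product
$\prod_\al E(\al)$ is the resultant of $P_k$ and $A$. It equals $1$, since
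$P_k\equiv1\bmod A$.

(3): By \eqref{Pk} we have $|p_k(2)|=2k+1$ and $|p_k(0)|=p_k(-2)=2k+3$. We
have just seen that $\prod_\al|s(\al)/2|=1$. Hence \eqref{atroot} gives
$$\prod_\al|W_N(\al)|=(2k+1)(2k+3)^2D_k.$$
For $\al\ne e_k$ we have $W_N(\al)=(N-3)E(\al)+W_3(\al)>0$. For $\al=e_k$,
take $q>1$. Then $s(\al)=2\bar u<0$, because $A$ is negative on $(0,1)$, so
$W_N(e_k)<0$ by \eqref{atroot}. The resultant of $p_k$ and $W_N$ is therefore
$-(2k+1)(2k+3)^2D_k$. As $\nu$ is even, it is also $N^\nu\prod_ip_k(x_i)$.
\end{proof}

\begin{lemma}\label{two}
The polynomials $P_k$ and $p_k$ are separable modulo $2$. If $k$ is even, then
$D_k$ is not a square.
\end{lemma}

\begin{proof}
We have $P_k\equiv(q^N-1)/(q-1)\bmod 2$, and $N$ is odd. Thus $P_k$ is
separable modulo $2$, and $p_k$ is congruent modulo $2$ to
$\Psi=\prod_{j=1}^{\nu}(x-2\cos(2\pi j/N))$. The discriminant of $\Psi$ is the
odd number $N^{2k+1}$. If $k$ is even, then $N\equiv5\bmod8$, so $2$ is inert
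in $\Q(\sqrt N)$. A Frobenius element at $2$ then permutes the roots of $\Psi$
oddly, and it has the same cycle type on the roots of $p_k$.
\end{proof}

\section{Ramification of primes and the alternating group}

In this section we prove Theorem \ref{second}(1). By Lemma \ref{two} it is
enough to show that $G_k\supset\Alt_{n_k}$. This is known for $k=0,1$. For
$2\le k\le19$, the table in \cite[\S4]{A} shows that $\disc m_k$ is
square-free, and an irreducible monic polynomial with square-free discriminant
has symmetric Galois group \cite{Kon}.

So let $k\ge20$, whence $n:=n_k\ge42$. Put $K=\Q(e_k)$, and let $L$ be the
splitting field of $m_k$.

\begin{lemma}\label{inertia}
Let $\mathfrak L$ be a prime of $L$, and partition the roots of $m_k$ into
congruence classes $C$ modulo $\mathfrak L$. Then $\sum_C(|C|-1)\le3$. If
$|C|\ge2$, then $\mathfrak L$ is odd and $C$ reduces to a root of $W_N$.
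\end{lemma}

\begin{proof}
If $\mathfrak L\mid2$, all classes are singletons by Lemma \ref{two}.
Otherwise $W_N$ is nonzero modulo $\mathfrak L$, since its coefficient of
$x^2$ is $-2$. By Proposition \ref{disc}(1) it vanishes to order at least
$|C|-1$ at the residue of $C$.
\end{proof}

The inertia group $I$ of $\mathfrak L$ preserves each class. Hence its orbits
$O$ on the roots satisfy
\begin{equation}\label{orbits}
\sum_O(|O|-1)\le3.
\end{equation}
Some inertia group is nontrivial, so $G_k$ has a nontrivial element moving at
most six points. Since $6<2(\sqrt{42}-1)$, Theorem \ref{mindeg} reduces us to
the following.

\begin{proposition}
For $k\ge20$ the group $G_k$ is primitive.
\end{proposition}

\begin{proof}
Newton's identities for $P_k$ show that the sums of $T_1,\dots,T_6$ over the
roots of $p_k$ are $1,3,7,7,21,39$. It follows that, summing over these roots,
\begin{equation}\label{sums}
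\begin{gathered}
\sum B(\al)^2=10\nu+51,\qquad \sum B(\al)E(\al)=4\nu-8,\\
\sum E(\al)^2=20\nu-26,\\
\sum(\al+1)=\nu+1,\qquad \sum(\al+1)^2=3\nu+5.
\end{gathered}
\end{equation}
Recall also that $n\le\nu\le n+1$.

Suppose that $G_k$ preserves a system of blocks of size $b$, where $1<b<n$.
If an inertia group permutes a set of $r$ blocks transitively, then each of
its orbits in their union meets all $r$ blocks. There are thus at most $b$
such orbits, and they contribute at least $b(r-1)$ to \eqref{orbits}. Some
inertia group moves a block, so $b\le3$.

\medskip\noindent
{\bf Case 1}: $b=2$. Let $\{\al,\beta\}$ be the block containing $\al=e_k$.
Then $K=\Q(\al)=\Q(\beta)$. The different of $K$ is odd, and it divides both
$p_k'(\al)$ and $p_k'(\beta)$. By Proposition \ref{disc}(1) it divides
$W_N(\al)$ and $W_N(\beta)$. Put
$$\eta:=B(\al)E(\beta)-B(\beta)E(\al).$$
For every $t$ we have $2\eta=W_t(\beta)E(\al)-W_t(\al)E(\beta)$. Taking $t=N$
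shows that the different divides $\eta$. Taking $t=3$ shows that $\eta>0$, by
\eqref{W3} and Proposition \ref{disc}(2). Hence $|\disc K|$ is at most the
absolute value of the norm of $\eta$.

Replacing $B$ by $B_1:=B-E/5$ does not change $\eta$. By \eqref{sums},
$$\Tr E(\al)^2\le20n,\qquad \Tr B_1(\al)^2\le9.2\,\nu+53.16\le10.7\,n.$$
The inequality of arithmetic and geometric means and the Cauchy--Schwarz
inequality now give
$$|\disc K|^{1/n}\le\frac2n\sqrt{\Tr B_1(\al)^2\cdot\Tr E(\al)^2}
\le2\sqrt{214}<29.3.$$
This contradicts Theorem \ref{poitou}.

\medskip\noindent
{\bf Case 2}: $b=3$. The blocks correspond to the embeddings of a totally real
field $K_0$ of degree $n/3\ge14$. To a block $\{\al,\beta,\gamma\}$ attach
$$\eta:=\al\beta+\beta\gamma+\gamma\al+2(\al+\beta+\gamma)+4.$$
These numbers are the images of one integer of $K_0$ under the embeddings.

Let $\ell$ ramify in $K_0$ and let $\mathfrak L\mid\ell$. By \eqref{orbits},
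the inertia group exchanges two blocks and fixes the others. As $\ell$ is odd,
it divides $\disc K_0$ exactly once. The union of the two blocks consists of
three orbits of size two, each meeting both blocks. By Lemma \ref{inertia},
these orbits reduce to three distinct roots of $W_N$. Thus $\ell\nmid N$, and
for either block
$$\eta\equiv\frac{4-4N}{N}-\frac4N+4=0\pmod{\mathfrak L}.$$
Therefore $\disc K_0$ divides the norm of $\eta$.

Let $y_1,y_2,y_3$ be the numbers $\al+1,\beta+1,\gamma+1$. Then
$$\eta=1+y_1y_2+y_2y_3+y_3y_1
=1+\tfrac12\Big(\sum y_i\Big)^2-\tfrac12\sum y_i^2.$$
The last two sums in \eqref{sums} are unaffected by a root $-1$. Summing over
the blocks and using the Cauchy--Schwarz inequality, we get
$$\Tr_{K_0/\Q}\eta\ge\frac n3+\frac{3(\nu+1)^2}{2n}-\frac{3\nu+5}2>0.$$
So $\eta\ne0$. Since $|\eta|\le1+\sum y_i^2$, the inequality of the means
gives
$$|\disc K_0|^{3/n}\le1+\frac{3(3\nu+5)}n\le10+\frac{24}n<11.$$
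This again contradicts Theorem \ref{poitou}.
\end{proof}

\section{Square discriminants and the symmetric group}

We now know that $G_k\ne\Sym_{n_k}$ exactly when $D_k$ is a square. In this
section we prove Theorem \ref{second}(2), and then, using Theorem \ref{BL},
the following.

\begin{theorem}\label{finite}
Let $c\in\Q^\times$ and $\mu\in\{0,1\}$. Then $c(2k+3)^\mu D_k$ is a square in
$\Q$ for only finitely many $k$.
\end{theorem}

This implies Theorem \ref{main}(1). Indeed, we may assume that the given
number field $F$ is Galois over $\Q$. The Galois group of $m_k$ over $F$ is
then a normal subgroup of $G_k$ of index at most $[F:\Q]$, so it contains
$\Alt_{n_k}$ for large $k$. It equals $\Alt_{n_k}$ only if $\sqrt{D_k}\in F$,
which confines $D_k$ to finitely many classes modulo rational squares.

\subsection{The roots of the cubic}

Regard $t$ as a variable, and let $x_i=q_i+q_i^{-1}$, $i=1,2,3$, be the roots
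of $W_t$. Put
$$\Delta(t):=11t^4+66t^3-25t^2+52t-12.$$
From the coefficients of $W_t$ we find
\begin{equation}\label{products}
\begin{aligned}
\prod_ix_i&=\frac{4(t+1)}t,&
\prod_i(x_i^2-4)&=\frac{16(t-3)(t+1)}{t^2},\\
\prod_{i<j}(x_i-x_j)^2&=-\frac{16\Delta(t)}{t^4},\qquad&
\prod_iE(x_i)&=\frac{c_0}{t^3}.
\end{aligned}
\end{equation}
Here $c_0$ is a nonzero constant, because $W_t\equiv-2B\bmod E$.

The polynomial $\Delta$ has no root modulo $5$, hence no rational root. It is
not a constant times a square, since $\Delta(0)<0<\Delta(1)$. So its four
roots are simple, and differ from $0,-1,3$.

Let $U$ be the affine line with the zeros of $t(t+1)(t-3)\Delta(t)$ removed.
Let $\widetilde U$ be the curve of all $(t,q_1,q_2,q_3)$ as above with
$t\in U$. The group $\cB_3$, of order $48$, acts by permuting and inverting
the $q_i$. By \eqref{products}, $\widetilde U\to U$ is an \'etale
$\cB_3$-cover.

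\begin{lemma}\label{mono}
The curve $\widetilde U$ is geometrically irreducible. No nontrivial monomial
in $q_1,q_2,q_3$ is constant on it.
\end{lemma}

\begin{proof}
The cubic $W_t$ is irreducible over $\C(t)$, as $E$ and $B$ are coprime, and
its discriminant is not a square. So the monodromy group maps onto $\Sym_3$.
Near $t=3$ the $x_i$ are holomorphic in $t$, and $\prod(x_i^2-4)$ has a simple
zero. A loop around $t=3$ thus inverts one $q_i$ and fixes the other two.
Hence the monodromy group is all of $\cB_3$. If $\prod q_i^{v_i}$ is constant,
then inverting $q_i$ shows that $q_i^{2v_i}=1$, so $v_i=0$.
\end{proof}

\subsection{Counting the exceptions}

We prove Theorem \ref{second}(2). Fix a small $\eps>0$, on which implied
constants may depend. Let $\ell$ be a large prime and $\chi_\ell$ the Legendre
symbol. Let $\cT_\ell$ be the set of $t\in U(\F_\ell)$ such that, for a
suitable numbering,
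\begin{itemize}
\item[(a)] $x_1,x_2,x_3,q_1\in\F_\ell$ and $q_2,q_3\notin\F_\ell$;
\item[(b)] each $q_i$ has multiplicative order at least $\ell^{1-\eps}$.
\end{itemize}
Condition (a) says that Frobenius inverts two of the $q_i$ and fixes the
third. It defines a class of three elements of $\cB_3$, and it implies
$q_1^{\ell-1}=q_2^{\ell+1}=q_3^{\ell+1}=1$. By the divisor bound, only
$o(\ell)$ elements of $\overline\F_\ell^\times$ have an order which divides
$\ell\pm1$ and is less than $\ell^{1-\eps}$. Each occurs as a $q_i$ for at
most one $t$. Theorem \ref{cheb} therefore gives
\begin{equation}\label{size}
|\cT_\ell|=(1/16+o(1))\,\ell.
\end{equation}

\begin{lemma}\label{local}
Let $t\in\cT_\ell$. There are functions $f,g:\Z\to\{0,\pm1\}$, with periods
$\ell-1$ and $\ell+1$ respectively, such that:
\begin{itemize}
\item[(1)] $\chi_\ell(D_k)=f(k)g(k)$ whenever $N\equiv t\bmod\ell$;
\item[(2)] the zeros of $fg$ lie in at most three residue classes, with moduli
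dividing $\ell\pm1$ and at least $\ell^{1-\eps}/4$;
\item[(3)] $f(k)=\sum_{a\bmod(\ell-1)}\hat f(a)e^{2\pi iak/(\ell-1)}$ with
$|\hat f(a)|\le4\ell^{\eps-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{closed}, we have $p_k(x_i)=q_i^{-2k}(\xi_iq_i^{4k}-\xi_i')$, where
$\xi_i,\xi_i'$ do not depend on $k$. They are nonzero, because $E(x_i)\ne0$
for large $\ell$. Use this formula for all $k\in\Z$, and set
$$f(k)=\chi_\ell(p_k(x_1)),\qquad
g(k)=\chi_\ell\big(2(3-t)\,p_k(x_2)p_k(x_3)\big).$$
The periods and (2) follow from (a) and (b). Part (1) is Proposition
\ref{disc}(3), since $2k+1=(N-3)/2$ and $2k+3=(N+1)/2$.

For (3), let $H\subset\F_\ell^\times$ be generated by $q_1^4$. As
$f(k)=\chi_\ell(\xi_1q_1^{4k}-\xi_1')$, each nonzero Fourier coefficient of
$f$ has the form
$$\frac1{|H|}\sum_{v\in H}\chi_\ell(\xi_1v-\xi_1')\,\theta(v)$$
with $\theta$ a character of $H$. The sum over $H$ is the average of the
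corresponding sums over $\F_\ell^\times$, taken over the extensions of
$\theta$. Up to roots of unity these are Jacobi sums, of absolute value at
most $\sqrt\ell$. Finally $|H|\ge\ell^{1-\eps}/4$.
\end{proof}

Let $X$ be large and $Q=X^{1/6}$. Let $\cP$ be the set of primes
$\ell\equiv3\bmod4$ in $(Q,2Q]$, so that $R:=|\cP|\asymp Q/\log Q$. Put
$\psi_\ell(k)=\chi_\ell(D_k)$ if $N\bmod\ell\in\cT_\ell$, and $\psi_\ell(k)=0$
otherwise. Let
$$S(k):=\sum_{\ell\in\cP}\psi_\ell(k).$$

We first show that $S(k)$ is usually large when $D_k$ is a square. Let $w(k)$
count the $\ell\in\cP$ with $N\bmod\ell\in\cT_\ell$, and put
$\bar w=\sum_{\ell\in\cP}|\cT_\ell|/\ell$. Then $\bar w\ge R/17$ by
\eqref{size}. The Chinese remainder theorem gives
$$\sum_{k\le X}(w(k)-\bar w)^2\ll RX+R^2Q^2\ll RX.$$
So $w(k)\ge R/20$ for all but $O(X/R)$ values $k\le X$. By Lemma
\ref{local}(2), for each $\ell\in\cP$ there are $O(XQ^{\eps-1})$ values
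$k\le X$ with $N\bmod\ell\in\cT_\ell$ and $\ell\mid D_k$. Hence only
$O(XQ^{\eps-1})$ values $k\le X$ have more than $R/40$ such primes. For every
remaining $k$ with $D_k$ a square, $S(k)\ge R/40$. Thus
\begin{equation}\label{sieve}
\#\{k\le X: D_k\text{ is a square}\}
\ll XQ^{\eps-1}+R^{-2}\sum_{k\le X}S(k)^2.
\end{equation}

To bound the last sum, take $\ell\ne\ell'$ in $\cP$ and put
$$M=\ell\ell'(\ell+1)(\ell'+1),\qquad \Lambda=\operatorname{lcm}(\ell-1,\ell'-1).$$
On a residue class of $k$ modulo $M$, the residue $t$ and the factor $g$ of
Lemma \ref{local} are constant, for both primes. Expand the two factors $f$
and sum the geometric series. The class then contributes to
$\sum_{k\le X}\psi_\ell(k)\psi_{\ell'}(k)$ an amount
$$\ll Q^{2\eps-1}\sum_{a,a'}\min\Big(\frac XM+1,\ \frac1{\|\varphi(a,a')\|}\Big),
\qquad \varphi(a,a'):=\frac{Ma}{\ell-1}+\frac{Ma'}{\ell'-1}.$$
Here $\|\cdot\|$ is the distance to $\Z$. The map $\varphi$ is a homomorphism
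from $\Z/(\ell-1)\times\Z/(\ell'-1)$ to $\Q/\Z$. Its image is cyclic of order
$\Lambda/\gcd(\Lambda,M)$, so its kernel has order
$$\kappa=\gcd(\ell-1,\ell'-1)\gcd(\Lambda,M).$$
The sum over $a,a'$ is therefore $O(\kappa X/M+Q^2\log Q)$. There are
$M\ll Q^4$ classes, and $Q^6=X$. Taking into account also the trivial bound
$O(X)$, we obtain
\begin{equation}\label{corr}
\sum_{k\le X}\psi_\ell(k)\psi_{\ell'}(k)\ll XQ^{2\eps-1}\min(\kappa,Q)\log Q.
\end{equation}

We claim that $\kappa$ divides both $\ell^2-1$ and $\ell'^2-1$. The $2$-part
of $\kappa$ is $4$. Next, $\ell\nmid\Lambda$, because $\ell'-1$ is even and
less than $2\ell$, and likewise $\ell'\nmid\Lambda$. Consider an odd prime
factor of $\Lambda$, and let $v,v',v''$ be its exponents in $\ell-1$,
$\ell'-1$, $\ell'+1$. By symmetry assume $v\ge v'$. Then the prime does not
divide $\ell+1$, and $v'v''=0$. Its exponent in $\kappa$ is
$v'+\min(v,v'')=\min(v,v'+v'')$, which proves the claim.

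Now fix $\ell$. There are $O(Q^{\eps/2})$ divisors $d$ of $\ell^2-1$, and
modulo each there are $O(Q^{\eps/2})$ square roots of $1$. Hence
$$\sum_{\ell'\ne\ell}\min(\kappa,Q)
\ll Q^{\eps/2}\sum_{d\mid\ell^2-1}\min(d,Q)\Big(\frac Qd+1\Big)\ll Q^{1+\eps}.$$
By \eqref{corr} we get $\sum_{k\le X}S(k)^2\ll RXQ^{4\eps}$, the diagonal
terms included. The right side of \eqref{sieve} is thus
$O(XQ^{5\eps-1})=O(X^{5/6+\eps})$. This proves Theorem \ref{second}(2). \qed

\subsection{A fourfold of general type}

We turn to Theorem \ref{finite}. Write $2k+1=3j+r$ with $r\in\{-2,-1,0\}$. We
may treat each value of $r$ separately. Define
$$a_i:=q_i^rA(q_i),\qquad b_i:=q_i^{-r}A(q_i^{-1}),$$
so that $a_ib_i=E(x_i)$. By \eqref{products}, the functions $a_i$, $b_i$ and
$q_i^2-q_i^{-2}$ vanish nowhere on $\widetilde U$. Let
$\widetilde V\subset\widetilde U\times\Gm^4$, with coordinates $z_1,z_2,z_3,y$
on $\Gm^4$, be the hypersurface
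\begin{equation}\label{fourfold}
y^2=-c\,\frac{t-3}2\Big(\frac{t+1}2\Big)^{\mu}\,
\prod_{i=1}^3\frac{a_iz_i^3-b_iz_i^{-3}}{q_i^2-q_i^{-2}}.
\end{equation}
It is smooth, as $y\ne0$. It is geometrically irreducible by Lemma \ref{mono},
since the right side has simple zeros as a function of $z_1$.

Let $\cB_3$ act by permuting the pairs $(q_i,z_i)$ and by the inversions
$(q_i,z_i)\mapsto(q_i^{-1},z_i^{-1})$, fixing $t$ and $y$. This action
preserves \eqref{fourfold} and is free. So $V:=\widetilde V/\cB_3$ is a
smooth, geometrically irreducible, affine fourfold over $\Q$.

\begin{proposition}\label{gentype}
$V$ is of general type.
\end{proposition}

We first use the proposition, and prove it afterwards.

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that $c(2k+3)^\mu D_k$ is a square, where $2k+1=3j+r$. Choose a point
$Y_k=(N,q_1,q_2,q_3)$ of $\widetilde U(\overline\Q)$, and set $z_i=q_i^j$. By
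\eqref{closed}, the $i$th factor of the product in \eqref{fourfold} becomes
$p_k(x_i)$. By Proposition \ref{disc}(3), the right side of \eqref{fourfold}
is then
$$c(2k+3)^\mu D_k\cdot\frac{(2k+1)^2(2k+3)^2}{N^{2k+2}},$$
which is $y^2$ for some $y\in\Q^\times$. We get a point of $\widetilde V$
whose Galois conjugates all lie in its $\cB_3$-orbit. Its image in $V$ is a
rational point.

By Theorem \ref{BL} and Proposition \ref{gentype}, $V(\Q)$ lies in a closed
set of dimension at most three. Pull this set back to $\widetilde V$ and
project it to $\widetilde U\times\Gm^3$. The image is not dense, so some
nonzero regular function
$\sum_{\mathbf v}c_{\mathbf v}z^{\mathbf v}$ vanishes on it. Here $\mathbf v$
runs over a finite subset of $\Z^3$, and the $c_{\mathbf v}$ are nonzero
regular functions on $\widetilde U$, independent of $k$. Therefore
\begin{equation}\label{relation}
\sum_{\mathbf v}c_{\mathbf v}(Y_k)\,f_{\mathbf v}(Y_k)^j=0,
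\qquad f_{\mathbf v}:=q_1^{v_1}q_2^{v_2}q_3^{v_3}.
\end{equation}

For large $k$ no term of \eqref{relation} is zero, so a minimal vanishing
subsum has at least two terms. There are finitely many possibilities for its
index set, and the ratios of distinct $f_{\mathbf v}$ are nonconstant by Lemma
\ref{mono}. Thus Theorem \ref{amz} applies, with a constant independent of
$k$. Since $t(Y_k)=N$, we have $h(Y_k)\asymp\log N$, and the coefficients
$c_{\mathbf v}(Y_k)$ have height $O(\log N)$. We conclude that
$$\log N\ll\frac{\log N}{j}+1.$$
This bounds $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gentype}]
Put $\delta=\prod_i(q_i-q_i^{-1})\prod_{i<i'}(x_i-x_{i'})$, a unit on
$\widetilde U$, and
$$\omega:=\frac1{t^3(t+1)^{1-\mu}\,\delta\,y}\;
dt\wedge\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2}\wedge\frac{dz_3}{z_3}.$$
An inversion or a transposition changes the signs of both $\delta$ and the
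wedge product. Hence $\omega$ descends to a regular form on $V$. The
elementary symmetric functions $\sigma_1,\sigma_2,\sigma_3$ of the
$z_i+z_i^{-1}$ also descend, and $t,\sigma_1,\sigma_2,\sigma_3$ are
algebraically independent. By Proposition \ref{L2}, it suffices to show that
the forms
$$t^{v_0}z_1^{v_1}z_2^{v_2}z_3^{v_3}\,\omega,
\qquad v_0\in\{0,1\},\quad v_1,v_2,v_3\in\{-1,0,1\},$$
are square integrable on $\widetilde V(\C)$.

We integrate first over the $z_i$, writing $d^2z$ for area measure. For
$ab\ne0$ and $|v|\le1$, the substitution $z=(b/a)^{1/6}\zeta$ gives
$$\int_\C\frac{|z|^{2v-2}\,d^2z}{|az^3-bz^{-3}|}
=\frac{|b/a|^{v/3}}{|ab|^{1/2}}
\int_\C\frac{|\zeta|^{2v+1}\,d^2\zeta}{|\zeta^6-1|},$$
and the last integral converges. So it remains to prove that
\begin{equation}\label{base}
\int_\C|t|^{2v_0}\rho(t)\,\tau(t)\,d^2t<\infty,
\end{equation}
where $\tau(t):=\prod_i\max(|a_i/b_i|,|b_i/a_i|)^{1/3}$ and
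$$\rho(t):=\frac{\prod_i|q_i^2-q_i^{-2}|}
{|t|^6\,|t+1|^{2-\mu}\,|t-3|\,|\delta|^2\prod_i|E(x_i)|^{1/2}}.$$
We have $q_i^2-q_i^{-2}=x_i(q_i-q_i^{-1})$ and $(q_i-q_i^{-1})^2=x_i^2-4$.
By \eqref{products}, $\rho(t)$ is therefore a constant multiple of
$$|t|^{-1/2}\,|t+1|^{\mu-3/2}\,|t-3|^{-3/2}\,|\Delta(t)|^{-1}.$$
We check \eqref{base} in three regions.
\begin{itemize}
\item On a compact subset of $\C\setminus\{0\}$, the $a_i$ and $b_i$ are
bounded, and $\prod a_ib_i=c_0/t^3$ is bounded away from zero. So $\tau$ is
bounded. The function $\rho$ is integrable there, as the roots of $\Delta$ are
simple and differ from $-1$ and $3$.
\item As $t\to0$, two of the $x_i$ tend to the roots of $B$. Since $E$ does
not vanish at these, their factors in $\tau$ stay bounded. The third root is
asymptotic to $-2/t$, and we may take $|q_i|\asymp|t|$ for it. Then
$|a_i/b_i|\asymp|t|^{2r+3}$. As $|2r+3|\le3$, we get $\tau=O(|t|^{-1})$, and
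the integrand is $O(|t|^{-3/2})$.
\item As $t\to\infty$, the $x_i$ tend to the roots of $E$. The $a_i$ and $b_i$
are bounded, and $|a_ib_i|=|2B(x_i)/t|\asymp|t|^{-1}$. So $\tau=O(|t|)$. Since
$\rho=O(|t|^{-13/2})$, the integrand is $O(|t|^{-7/2})$.
\end{itemize}
Thus \eqref{base} holds.
\end{proof}

\section{The Galois group of the Perron--Frobenius eigenvalue}

In this section we prove Theorem \ref{main}(2). Let $k\ge2$ and $n=n_k$. Let
$\al_1,\dots,\al_n$ be the roots of $m_k$, and $L$ the field they generate.
The number $\lambda_k$ is a root of $m_k(x^2-2)$, whose Galois group
$\widetilde G_k\subset\cB_n$ acts on the numbers $\pm\sqrt{\al_i+2}$.

\begin{lemma}\label{kummer}
If $J$ is a nonempty proper subset of $\{1,\dots,n\}$, then
$\prod_{i\in J}(\al_i+2)$ is not a square in $L$.
\end{lemma}

\begin{proof}
Suppose it is. Choose a $3$-cycle that does not preserve $J$. It lies in
$G_k$, by Theorem \ref{second}(1). Multiplying our product by its image, we
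find distinct roots $\al,\beta$ such that $(\al+2)(\beta+2)$ is a square in
$L$.

By Lemma \ref{two}, $P_k$ splits in an unramified extension of $\Q_2$, and we
work in that field. Write $\al=q+q^{-1}$. Since $P_k(0)$ and $P_k(-1)$ are
odd, $q$ and $q+1$ are units. So are $\al\equiv(q+1)^2/q$ and
$A(q)\equiv(q+1)^3$, the congruences being modulo $2$. Now $\al+2=(q+1)^2/q$
differs from $q^N$ by a square factor, and \eqref{closed} gives
$$q^N=\frac{q^3A(q^{-1})}{A(q)}=1-\frac{2(q^3-1)}{A(q)}
\equiv1+2(1+\al^{-1})\pmod4.$$
The same holds for $\beta$. Hence there is a square congruent to
$1+2(\al^{-1}+\beta^{-1})$ modulo $4$. A square which is $1$ modulo $2$ is $1$
modulo $4$. Therefore $\al\equiv\beta\bmod2$, contrary to Lemma \ref{two}.
\end{proof}

By Theorem \ref{finite}, after discarding finitely many $k$ we may assume that
neither $D_k$ nor $(2k+3)D_k$ is a rational square. Then $G_k=\Sym_n$, and the
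only quadratic subfield of $L$ is $\Q(\sqrt{D_k})$. Note that
$$\prod_{i=1}^n(\al_i+2)=p_k(-2)=2k+3.$$

If $2k+3$ is not a rational square, then it is not a square in $L$. By Lemma
\ref{kummer} and Kummer theory, $\widetilde G_k$ has order $2^nn!$, so it
equals $\cB_n$.

If $2k+3$ is a rational square, then $\widetilde G_k$ has order $2^{n-1}n!$.
It fixes $\prod\sqrt{\al_i+2}$, so it equals $\cD_n$.

Both groups are transitive on the $2n$ roots. Hence $m_k(x^2-2)$ is the
minimal polynomial of $\lambda_k$, and Theorem \ref{main} is proved. \qed

\end{document}
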